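\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\tQ}{\tilde Q}

\title{The transfer principle: A proof by the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transfer principle of Koul, M\"uller and Schick obtains the limiting
distribution of a complete case statistic from that of its full data
counterpart. Their proof conditions on the pattern of missing observations
and sums over all patterns. We give a proof in which only the distribution
of a single case has to be computed. The complete case sample is a
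concatenation of independent strings of length zero or one. Its distribution
is therefore a power of a sum of two terms, and the binomial theorem gives the
exact distribution of every complete case statistic. The transfer of
tightness, weak convergence, convergence in probability and asymptotic
linearity follows, with no added assumptions.

\medskip
\noindent\emph{AMS subject classifications.} Primary 62E20; secondary 60B15.

\noindent\emph{Key words and phrases.} Transfer principle, complete case
statistic, convolution, asymptotic linearity.
\end{abstract}

\section{Introduction}\label{sec1}

Suppose that a procedure has been designed for $n$ independent copies of a
pair $\xi=(X,Y)$, consisting of a covariate and a response, and that it is
based on a statistic $t_n(\xi_1,\ldots,\xi_n)$. Now let some responses be
missing. Write $\delta_j=1$ if the $j$th response is recorded and
$\delta_j=0$ if it is not. The pairs $(\delta_j,\xi_j)$ are independent copies
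of $(\delta,\xi)$, and $p=P(\delta=1)$ is positive. If the recorded responses
have indices $i_1<\cdots<i_N$, then running the procedure on these cases
alone produces the \emph{complete case statistic}
\[
T_{c,n}=t_N(\xi_{i_1},\ldots,\xi_{i_N}).
\]

Let $\tilde\xi_1,\tilde\xi_2,\ldots$ be independent draws from $\tQ$, the
distribution of $\xi$ given $\delta=1$. The \emph{transfer principle} is the
main result of \citet{KMS12}, referred to below as KMS. It says that any
limiting distribution of $t_n(\tilde\xi_1,\ldots,\tilde\xi_n)$ is also the
limiting distribution of $T_{c,n}$. Tightness and asymptotic linearity carry
over as well. The functions $t_n$ need only be measurable, and $\delta$ may
depend on $\xi$ in any way.

Our proof rests on one observation. Each case contributes a string to the
complete case sample. With probability $q=1-p$ this string is empty, and with
probability $p$ it consists of one draw from $\tQ$. Write $\Delta$ for the
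point mass at the empty string and $*$ for convolution with respect to
concatenation. Then the complete case sample has distribution
\begin{equation}\label{main}
(q\Delta+p\tQ)^{*n}=\sum_{k=0}^n\binom nk p^kq^{n-k}\,\tQ^k,
\end{equation}
where $\tQ^k$ is the distribution of $(\tilde\xi_1,\ldots,\tilde\xi_k)$.
The binomial weights move off to infinity with $n$, and the principle follows.

The proof in KMS is already short, so we say exactly what is saved. They write
$T_{c,n}$ as a sum over the $2^n$ subsets of $\{1,\ldots,n\}$ and condition on
$(\delta_1,\ldots,\delta_n)$. For each subset they identify the conditional
joint distribution of the selected observations, and they then collect the
subsets of equal size. None of these steps is needed for \eqref{main}.
Independence is used once, unconditionally, and the positions of the complete
cases never enter. In their place we use the elementary rules for convolution,
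which are checked in Remark~\ref{rem1}. The subsequent passage to the limit is
standard, and we claim no novelty for it.

KMS apply the principle to partially linear regression, and \citet{CM16} apply
it to tests for heteroskedasticity. \citet{MS17} show that complete case
analysis preserves efficiency in a large class of regression models with
responses missing at random. Conditioning on the missingness pattern is still
the usual argument; see \citet[Supplement S11]{Sh26} for a recent instance.
For data missing completely at random, \citet{AM24} treat a particular test
of normality, and \citet{RJM26} treat $U$-statistics, allowing also for
available case analysis.

The ideas behind \eqref{main} are classical. Writing the distribution of a
summand as $q\Delta+pV$ and multiplying out in a convolution algebra is a
familiar device for sums of independent random variables; see, for example,
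\citet{LC60}. The same expansion describes a lazy Markov chain. The closest
relative of our argument is the computation of the Laplace functional
$(q+p\int e^{-h}\,d\tQ)^n$ of the retained points, which identifies them as a
binomial point process; for such representations see
\citet[Section 1.4]{Re93}. That route needs a uniqueness theorem for Laplace
functionals. It also forgets the order of the sample, and so covers only
symmetric $t_n$. The ordered statement is contained in the \emph{d\'ecoupage
de L\'evy} \citep[Chapter 4]{Res87}, but quoting this would only move the work
elsewhere. Our contribution is to take the convolution on strings, which keeps
the order and requires no transform. We have not seen the transfer principle
proved in this way. None of the results just cited is used below.

The note has two further sections. In Section~\ref{sec2} we prove \eqref{main}
and deduce the transfer principle. Section~\ref{sec3} gives its version for
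asymptotically linear statistics.

\section{The distribution of a complete case statistic}\label{sec2}

From now on $\xi$ takes values in an arbitrary measurable space
$(\X,\mathscr A)$. As before, $(\delta_j,\xi_j)$, $j\ge1$, are independent
copies of $(\delta,\xi)$, where $\delta$ is an indicator with
$p=P(\delta=1)>0$. We put $q=1-p$, $N=N_n=\delta_1+\cdots+\delta_n$ and
\[
\tQ(A)=P(\delta=1,\ \xi\in A)/p,\qquad A\in\mathscr A.
\]

A sample of any finite size is a \emph{string}, that is, an element of the
disjoint union $\Str=\bigcup_{k\ge0}\X^k$. Here $\X^0$ contains only the empty
string. A subset of $\Str$ is measurable if its intersection with each $\X^k$
is. We regard the product measure $\tQ^k$ as a measure on $\Str$, and
$\tQ^0=\Delta$ is the point mass at the empty string.

Measurable functions $t_k\colon\X^k\to\R^m$, $k\ge0$, with $t_0$ a constant,
form a single measurable function $t$ on $\Str$. Let $C_n$ be the string
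obtained from $(\xi_1,\ldots,\xi_n)$ by deleting the entries with
$\delta_j=0$. Then $T_{c,n}=t(C_n)$. We write $H_n$ for the distribution of
$T_{c,n}$ and $R_k$ for the distribution of $t_k$ under $\tQ^k$.

For finite measures $\mu$ and $\nu$ on $\Str$, the convolution $\mu*\nu$ is
the image of $\mu\otimes\nu$ under concatenation. Thus concatenating
independent strings convolves their distributions. In particular,
$\tQ^{*k}=\tQ^k$.

\begin{remark}\label{rem1}
Convolution obeys the usual rules. Concatenation is measurable, since on each
of the countably many sets $\X^k\times\X^l$ it is the natural identification
with $\X^{k+l}$. The measure $\mu*\nu$ is linear in each factor because
$\mu\otimes\nu$ is. Both $(\lambda*\mu)*\nu$ and $\lambda*(\mu*\nu)$ are the
image of $\lambda\otimes\mu\otimes\nu$ under concatenation of three strings.
Finally, $\Delta*\mu=\mu*\Delta=\mu$, so $\Delta$ commutes with every measure.
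\end{remark}

\begin{lemma}\label{lem}
The complete case sample $C_n$ has the distribution \eqref{main}. Hence
\begin{equation}\label{mix}
H_n=\sum_{k=0}^n\binom nk p^kq^{n-k}R_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $W_j$ be the string $(\xi_j)$ if $\delta_j=1$, and the empty string
otherwise. The $W_j$ are independent with distribution $q\Delta+p\tQ$, so
their concatenation $C_n=W_1\cdots W_n$ has distribution
$(q\Delta+p\tQ)^{*n}$. The binomial theorem gives \eqref{main}, and taking
images under $t$ gives \eqref{mix}.
\end{proof}

The transfer principle is part (b) of the next result.

\begin{corollary}\label{cor1}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Tightness of $(R_n)$ implies tightness of $(H_n)$.
\item[\rm(b)] Weak convergence of $R_n$ to $L$ implies weak convergence of
$H_n$ to $L$.
\item[\rm(c)] If $t_n(\tilde\xi_1,\ldots,\tilde\xi_n)=o_P(1)$, then
$T_{c,n}=o_P(1)$.
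\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{mix}, $H_n(K)\ge\inf_{k\ge0}R_k(K)$ for every compact set $K$, which
gives (a). For (b), take a bounded continuous function $g$ and put
$a(k)=\int g\,dR_k$. The sequence $a(k)$ is bounded and tends to $\int g\,dL$.
Since $N_n$ is binomial and tends to infinity almost surely, \eqref{mix} and
dominated convergence yield
\[
\int g\,dH_n=E[a(N_n)]\longrightarrow\int g\,dL .
\]
Part (c) is (b) with $L$ the point mass at zero.
\end{proof}

\begin{remark}
Lemma~\ref{lem} says that the distribution of $C_n$ is the generating function
$E[z^N]=(q+pz)^n$ evaluated at $z=\tQ$. In this form it also covers independent
cases with unequal probabilities $p_j=P(\delta_j=1)$ and a common $\tQ$. The
same proof then gives the polynomial $\prod_{j\le n}(1-p_j+p_jz)=E[z^N]$ at
$z=\tQ$. Corollary~\ref{cor1} remains true if $\sum_jp_j=\infty$, because
$N_n\to\infty$ almost surely by the Borel--Cantelli lemma. Also, the proofs of
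(a) and (b) apply unchanged when $t$ takes values in a metric space.
\end{remark}

\section{Asymptotically linear statistics}\label{sec3}

The remainder of a stochastic expansion is itself a function on $\Str$. As in
KMS, expansions can therefore be transferred by applying
Corollary~\ref{cor1}(c) to the remainder. Averages over the complete cases may
be given any fixed value on the event $\{N=0\}$, whose probability $q^n$ tends
to zero.

\begin{corollary}\label{cor2}
Let $\theta\in\R^m$, let $\psi\colon\X\to\R^m$ be measurable, and suppose that
\begin{equation}\label{full}
t_n(\tilde\xi_1,\ldots,\tilde\xi_n)
=\theta+\frac1n\sum_{j=1}^n\psi(\tilde\xi_j)+o_P(n^{-1/2}).
\end{equation}
Then
\begin{equation}\label{cc1}
T_{c,n}=\theta+\frac1N\sum_{j=1}^n\delta_j\psi(\xi_j)+o_P(n^{-1/2}).
\end{equation}
If, in addition, $\int\|\psi\|^2\,d\tQ<\infty$ and $\int\psi\,d\tQ=0$, then
\begin{equation}\label{cc2}
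T_{c,n}=\theta+\frac1n\sum_{j=1}^n\frac{\delta_j}{p}\,\psi(\xi_j)
+o_P(n^{-1/2}),
\end{equation}
and $n^{1/2}(T_{c,n}-\theta)$ converges in distribution to the centered normal
law with dispersion matrix $\Sigma/p$, where $\Sigma=\int\psi\psi^\top d\tQ$.
\end{corollary}

\begin{proof}
Define $r$ to be zero at the empty string and
\[
r(x_1,\ldots,x_k)=k^{1/2}\Bigl(t_k(x_1,\ldots,x_k)-\theta
-\frac1k\sum_{i=1}^k\psi(x_i)\Bigr),\qquad k\ge1.
\]
By \eqref{full} and Corollary~\ref{cor1}(c), $r(C_n)=o_P(1)$. On $\{N>0\}$ the
remainder in \eqref{cc1} equals $N^{-1/2}r(C_n)$. Since $N/n\to p>0$ almost
surely, \eqref{cc1} follows.

Under the additional assumptions, $\delta\psi(\xi)$ has mean zero and
dispersion matrix $p\Sigma$. Hence $Z_n=n^{-1/2}\sum_{j=1}^n\delta_j\psi(\xi_j)$
is asymptotically normal with this mean and dispersion, and \eqref{cc1} gives
\[
n^{1/2}(T_{c,n}-\theta)=(n/N)Z_n+o_P(1)=Z_n/p+o_P(1).
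\]
This proves the remaining two assertions.
\end{proof}

\begin{remark}
Suppose that the full data statistic is asymptotically linear for a functional
$T(Q)$, with influence function $\psi_Q$, at every distribution $Q$ in some
model. If $\tQ$ lies in that model, Corollary~\ref{cor2} applies with
$\theta=T(\tQ)$ and $\psi=\psi_{\tQ}$. The complete case statistic then
estimates $T(\tQ)$ with influence function $\delta\psi_{\tQ}(\xi)/p$. It
estimates the original target exactly when $T(\tQ)=T(Q)$, with $Q$ now the
distribution of $\xi$. This is the form in which KMS use the principle for
regression with responses missing at random. Their efficiency calculation and
their two tests are separate applications, which we do not reprove.
\end{remark}

\end{document}
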